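\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\apx}{\mathsf{apx}}

\title{On the hardness of dynamic clustering against adaptive adversaries:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fully dynamic clustering algorithm keeps a good solution for a changing set of points in a metric space. Fichtenberger, Henzinger, and Wiese proved that an adaptive adversary can force such an algorithm to lose a factor of $\Omega(\log n/\log f)$ if it inspects only $f$ distances per update. This holds for $k$-center, $k$-median, $k$-sum-of-radii, and $k$-sum-of-diameters, with corresponding bounds for $k$-means and $(k,p)$-clustering. Their proof follows an unending sequence of updates, shows that favorable moments recur in it, and then analyzes several families of metrics.

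In this paper, we show that a much simpler argument suffices.
\begin{itemize}
\item We prove the whole theorem from two short lemmas. The adversary inserts all points first, answers each query by greedily adding one edge to a graph of bounded degree, and deletes the points that reach the degree bound. As in the original theorem, the query bound is amortized, deleted points remain accessible, and extra centers are allowed.
\item For $k$-center algorithms that output only their centers, the same lemmas improve the known lower bound of $\Omega(\min\{k,\log n/(k\log f)\})$ to $\Omega(\min\{k,\log n/\log f\})$. This is tight for polylogarithmic $k$ and polylogarithmic update time.
\end{itemize}
\end{abstract}

\section{Introduction}

When a data set changes one point at a time, one would like to repair its clustering without looking at all the points again. Randomized algorithms can do this efficiently if the metric is fixed in advance~\cite{BEF,GS}. The main lower bound of Fichtenberger, Henzinger, and Wiese~\cite[Theorem~6]{FHW} shows that it is impossible against an adversary that chooses the distances as the algorithm asks for them. In particular, it is impossible for deterministic algorithms.

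We work in their model. Each update inserts a point into the current set $P$ or deletes one from it, and $n=|P|$. The algorithm may query the distance between any two points inserted so far, even deleted ones. After each update it outputs a solution with at most $g\ge k$ clusters, whose centers may also be deleted points, and an estimate $\apx$ of the optimal cost $\OPT$ with $k$ clusters. It has approximation ratio $\alpha$ if the solution always costs at most $\alpha\OPT$ and $\OPT\le\apx\le\alpha\OPT$.

The algorithm makes \emph{amortized $f(k,n)$ queries} if the first $t$ updates, together with their outputs, take at most $\sum_{i\le t}f(k,n_i)$ queries for every $t$. Here $n_i$ is the size of $P$ at the $i$-th update, and $f\ge1$ is non-decreasing in $n$. An amortized update time of $f(k,n)$ implies this condition. The \emph{adaptive adversary} sees all queries and outputs, and it chooses the updates and the answers. A metric is \emph{consistent} if it agrees with all answers given so far. The algorithm's guarantees must hold for every consistent metric. (This adversary is called \emph{metric-adaptive} in~\cite{BEF}.)

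For a set $C$ of centers, let $d(v,C)=\min_{c\in C}d(v,c)$. The cost of $C$ is $\max_{v\in P}d(v,C)$ in \emph{$k$-center} and $\sum_{v\in P}d(v,C)^p$ in \emph{$(k,p)$-clustering}, where $p>0$. The cases $p=1$ and $p=2$ are \emph{$k$-median} and \emph{$k$-means}. In \emph{$k$-sum-of-radii} we cover $P$ by balls and pay the sum of their radii. In \emph{$k$-sum-of-diameters} we partition $P$ and pay the sum of the diameters of the parts.

The reason for the lower bound is easy to state: a graph of small degree has large distances. The proofs in~\cite{FHW} and in its successor~\cite{BEF} nevertheless take several pages, which suggests the following question.
\begin{center}
\emph{Is there a proof of the full lower bound that is as simple as the reason behind it?}
\end{center}

\subsection{Our results}

We give such a proof. It is contained in Section~\ref{sec:lb} and uses no outside results. Table~\ref{tab} lists the bounds. The algorithms and the oblivious lower bound of~\cite{FHW} are separate results that we do not revisit.

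\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcc}
\toprule
\textbf{Problem} & \textbf{Known}~\cite{FHW,BEF} & \textbf{This paper}\\
\midrule
$k$-center, sum-of-radii, sum-of-diameters & $\Omega\big(\frac{\log n}{\log f}\big)$ & $\frac{\log n}{8+2\log f}$\\
$(k,p)$-clustering, $k$-median, $k$-means & $\Omega\big(\big(\frac{\log n}{2p+8+2\log f}\big)^p\big)$ & $\frac13\big(\frac{\log n}{2p+8+2\log f}\big)^p$\\
$k$-center without $\apx$ & $\Omega\big(\min\big\{k,\frac{\log n}{k\log f}\big\}\big)$ & $\min\big\{2k-1,\frac{\log n}{8+2\log f}\big\}$\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the approximation ratio, where $f=f(k,2n)$. The first two known bounds are stated for $k=1$. Ours hold for every $k$.}
\label{tab}
\end{table}

\paragraph{The main lower bound.}
Theorem~\ref{thm:main} gives the first two rows. Its case $k=1$, $g=O(1)$ is Theorem~6 of~\cite{FHW}. Thus none of the problems has an $O(1)$-approximation with update time $n^{o(1)}h(k)$ against an adaptive adversary, whatever the function $h$.

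\paragraph{$k$-center without a cost estimate.}
Theorem~\ref{thm:center} gives the last row and removes a factor of $k$ from the denominator in~\cite[Theorem~7]{FHW}. For comparison, Bateni et al.~\cite[Theorem~4]{BEF} give, for every $B\ge2$, a deterministic algorithm with ratio $O(\min\{k,\log(n/k)/\log B\})$ and amortized update time $O(kB\log n\log\Delta)$, where $\Delta$ is the aspect ratio. Take $B=\log n$, and let $k$ and $\log\Delta$ be polylogarithmic in $n$. Then the best ratio achievable with polylogarithmic update time is $\Theta(\min\{k,\log n/\log\log n\})$. In~\cite{BEF} this was established for $k=O(\sqrt{\log n/\log\log n})$.

\subsection{Technical overview}

The adversary stores its answers in a graph of bounded degree. In this graph, almost all points are far from any few centers. However, the algorithm cannot rule out that these far points are all adjacent to each other, and then it has missed a tight cluster. This idea is due to Chang~\cite{Cha15} in the static setting. Deleting the points of high degree comes from~\cite{FHW}. We keep both ideas and simplify the argument in three places.

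\paragraph{Deletions come last.}
In~\cite{FHW}, insertions and deletions alternate forever and the degree threshold grows with time. One must then prove that enough points survive and that moments without high-degree current points keep recurring. This is Lemma~1 there, and its proof needs two inductions and a second degree threshold. The theorem, however, only asks for one bad input of each order of magnitude. We therefore insert $N$ points and delete only afterwards. The deletions earn the algorithm further queries, but there are at most $2N$ updates in any case. A single count of edges replaces the lemma.

\paragraph{Greedy answers.}
The proofs in~\cite{Cha15,Cha22,FHW,BEF,CF} compute answers in a second, dense graph and copy information back to the sparse one. They must then verify that the degrees stay small, that few edges are copied, and that old answers remain true. Our adversary has one graph and adds the single permitted edge that makes the answer smallest. This is a reformulation of the earlier rule, but it makes the first two properties true by definition. The third follows from minimality, at once for all the metrics we need.

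\paragraph{One cap on all distances.}
As in~\cite{Cha15}, we truncate distances at a value $L$, so disconnected graphs need no special treatment. We choose $L$ so that the points near the algorithm's centers contribute only $n/2$ to the optimum, even if each of them pays the maximum of $L^p$. This replaces the layer-by-layer series in~\cite{FHW} and the expander in~\cite{Cha22}, and it costs no $\log\log n$ term.

\medskip
Related work is discussed in Appendix~\ref{app:related}, and Theorem~\ref{thm:center} is proved in Appendix~\ref{app:center}.

\section{Lower bounds against adaptive adversaries}\label{sec:lb}

Fix one of the problems, integers $g\ge k\ge1$, and an algorithm that outputs at most $g$ clusters and makes amortized $f(k,n)$ queries. For $k$-center, $k$-sum-of-radii, and $k$-sum-of-diameters we put $p:=0$. Logarithms are to base~$2$. Given an integer $N\ge64g^2$, define
\[
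D:=\lceil 8f(k,N)\rceil,\qquad
L:=1+\left\lfloor\frac{\log(N/(8g))}{p+\log D}\right\rfloor .
\]
Let $V$ be a set of $N$ points. For a graph $H$ on $V$, let $d_H(x,y)$ be the minimum of $L$ and the length of a shortest $x$--$y$ path in $H$, or $L$ if there is no such path. Truncation preserves the triangle inequality, so $d_H$ is a metric. Its aspect ratio is at most $L\le\log N$, and this bound may be announced to the algorithm.

\paragraph{Strategy of the adversary.}
The adversary keeps a graph $G$ on $V$, initially without edges. A vertex is \emph{saturated} if it has degree $D$ in $G$. There are two rules.
\begin{itemize}
\item \emph{Updates.} Insert the points of $V$ one by one. Afterwards, as long as $P$ contains a saturated point, delete one such point. Stop when $P$ contains none.
\item \emph{Answers.} On a query $(x,y)$, add to $G$ at most one edge between two unsaturated vertices, chosen so that $d_G(x,y)$ becomes as small as possible. Report the resulting value $d_G(x,y)$.
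\end{itemize}
Deleted points stay in $G$. By the second rule, no degree ever exceeds $D$.

\paragraph{Consistent metrics.}
The answers say nothing against further edges between unsaturated vertices.

\begin{lemma}\label{lem:consistent}
At any time, let $H$ arise from $G$ by adding any set of edges between unsaturated vertices. Then $d_H$ is consistent.
\end{lemma}

\begin{proof}
Consider a query $(x,y)$ that was answered with $a\le L$, and let $G_0$ be the graph just before this query. Since $H$ contains the graph just after the query, $d_H(x,y)\le a$.

Suppose that $H$ has an $x$--$y$ path of length less than $a$. Degrees never decrease, so every edge of $H$ that is not in $G_0$ joins two vertices that are unsaturated in $G_0$. If the path has at least two such vertices, replace its segment from the first to the last of them by a single edge. The path does not get longer, and all its other edges lie in $G_0$. If it has at most one such vertex, it lies entirely in $G_0$. In both cases the adversary could have answered with less than $a$, a contradiction.
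\end{proof}

\paragraph{Distant points.}
From now on, $G$ and $P$ are the graph and the point set at the time when the adversary stops, and $n=|P|$. No point of $P$ is saturated, so Lemma~\ref{lem:consistent} lets us add arbitrary edges within $P$.

\begin{lemma}\label{lem:far}
We have $N/2\le n\le N$. Moreover, for every non-empty set $C\subseteq V$ with $|C|\le g$, at most $n/(2L^p)$ points $v$ satisfy $d_G(v,C)<L$.
\end{lemma}

\begin{proof}
There are at most $2N$ updates, and $P$ never has more than $N$ points. The input is valid by Lemma~\ref{lem:consistent}, so the algorithm makes at most $2Nf(k,N)\le ND/4$ queries. Hence $G$ has at most $ND/4$ edges, and therefore at most $N/2$ saturated vertices. Only these are deleted, so $n\ge N/2$.

At most $g(1+D+\dots+D^{L-1})\le 2gD^{L-1}$ points satisfy $d_G(v,C)<L$. By $L\le2^{L-1}$ and the choice of $L$,
\[
2gD^{L-1}\cdot L^p\le 2g\,(2^pD)^{L-1}\le N/4\le n/2. \qedhere
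\]
\end{proof}

\paragraph{Lower bounds.}
It remains to choose which edges to add.

\begin{theorem}\label{thm:main}
Consider a dynamic algorithm that outputs at most $g\ge k$ clusters and makes amortized $f(k,n)$ queries. For every $N\ge64g^2$, an adaptive adversary can force, on an input with $N/2\le n\le N$ current points, an approximation ratio of at least
\begin{itemize}
\item $\frac{\log n}{8+2\log f(k,2n)}$ for $k$-center, $k$-sum-of-radii, and $k$-sum-of-diameters,
\item $\frac13\cdot\frac{\log n}{10+2\log f(k,2n)}$ for $k$-median,
\item $\frac13\big(\frac{\log n}{12+2\log f(k,2n)}\big)^2$ for $k$-means,
\item $\frac13\big(\frac{\log n}{2p+8+2\log f(k,2n)}\big)^p$ for $(k,p)$-clustering.
\end{itemize}
The last three bounds hold even if the algorithm outputs no estimate $\apx$.
\end{theorem}

\begin{proof}
Since $N\ge64g^2$, we have $\log(N/(8g))\ge\frac12\log N\ge\frac12\log n$. Also, $D\le16f(k,N)\le16f(k,2n)$. Thus
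\begin{equation}\label{eq:L}
L\ge\frac{\log n}{2p+8+2\log f(k,2n)} .
\end{equation}
It suffices to force a ratio of $L$ for the problems in the first item and of $L^p/3$ for $(k,p)$-clustering. Note that $\OPT>0$ in every metric, because $n>k$.

\emph{$k$-center, $k$-sum-of-radii, and $k$-sum-of-diameters.}
Take any solution with at most $g$ clusters. Let $C$ be its set of centers or, for $k$-sum-of-diameters, a set with one point from each cluster. By Lemma~\ref{lem:far}, some point of $P$ has distance $L$ from $C$ under $d_G$, so the solution costs at least $L$ under $d_G$. Since $d_G$ is consistent, the algorithm must report $\apx\ge L$. Now let $H$ be $G$ together with all edges within $P$. The metric $d_H$ is consistent as well, and under it a single cluster has cost~$1$. Hence $\apx\ge L\cdot\OPT$ under $d_H$.

\emph{$(k,p)$-clustering.}
Let $C$ be the algorithm's final set of centers, and let $F:=\{v\in P: d_G(v,C)=L\}$. By Lemma~\ref{lem:far}, $|P\setminus F|\cdot L^p\le n/2$, and in particular $|F|\ge n/2$. Let $H$ be $G$ together with all edges within $F$, so that $d_H$ is consistent. A path in $H$ that starts in $C$ uses only edges of $G$ until it first meets $F$. Therefore $d_H(v,C)=L$ for all $v\in F$, and $C$ costs at least $nL^p/2$. On the other hand, a single center in $F$ costs at most $|F|+|P\setminus F|\cdot L^p\le3n/2$. The ratio is at least $L^p/3$.
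\end{proof}

The argument applies to each run of a randomized algorithm that respects the query bound. For $k$-sum-of-radii the estimate can be dropped too: balls that cover $P$ under $d_G$ have total radius at least $L$, so the radii take the place of $\apx$. For the other two problems in the first item it cannot be dropped when $k=g=1$. Any point of $P$ is then a $2$-approximate center, and the partition with one part is optimal. For $k$-center with larger $k$, the centers alone are already hard to maintain.

\begin{theorem}\label{thm:center}
In the setting of Theorem~\ref{thm:main}, the adversary can force a ratio of at least
\[
\min\left\{2k-1,\ \frac{\log n}{8+2\log f(k,2n)}\right\}
\]
on a $k$-center algorithm that outputs only its centers.
\end{theorem}

\appendix

\section{Related work}\label{app:related}

\paragraph{Dynamic lower bounds.}
The closest work is~\cite{FHW}, whose adversary reappears in~\cite{BEF}. From it we take the deletion of high-degree points, the comparison of a sparse metric with a uniform one, and the clique on the points far from the centers. Its adversary produces one infinite sequence that is bad at infinitely many times, whereas ours produces a finite sequence for each $N$.

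\paragraph{Static lower bounds.}
Chang~\cite{Cha15} proved that deterministic $1$-median algorithms with $o(n^{1+1/(h-1)})$ queries cannot achieve a ratio of $2h-\Omega(1)$, for every constant integer $h\ge2$. That proof already uses a bounded-degree graph of recorded paths, truncated distances, and breadth-first layers. In~\cite{Cha22} he obtained a ratio of $\Omega(\log n)$ for $O(n)$ queries. There he counts high-degree vertices by the handshake lemma, as we do, and bounds their contribution to the optimum with an expander. The shortcut in our Lemma~\ref{lem:consistent} is the one used in~\cite{Cha22,FHW} to show that a shortest path has at most one unrecorded edge. Costa and Farokhnejad~\cite{CF} adapted the adversary of~\cite{BEF} to static $k$-median and proved a bound of $\Omega(\log n/(\log\log n+\log k+\log\delta))$ for $O(nk\delta)$ queries. No static bound can yield the first item of Theorem~\ref{thm:main}, since $n-1$ queries from one point determine the diameter of a fixed set up to a factor of~$2$.

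\paragraph{Algorithms.}
If the metric is fixed in advance, randomization circumvents these lower bounds. Up to polylogarithmic factors, $k$-center then has a $(2+\epsilon)$-approximation with update time $O(k/\epsilon)$ for oblivious updates~\cite{BEF}, and an $O(1)$-approximation with worst-case update time $O(k)$ for adaptive updates~\cite{GS}.

\section{Proof of Theorem~\ref{thm:center}}\label{app:center}

We use the layered metric of~\cite{FHW}, but we root it at a point that is far from all of the algorithm's centers. The earlier proof uses an arbitrary root and searches for consecutive layers without a center, which is where it loses the factor of $k$.

\begin{proof}
Run the adversary of Section~\ref{sec:lb} with $p=0$, and let $C$ be the algorithm's final set of centers. By Lemma~\ref{lem:far}, there is a point $z\in P$ with $d_G(z,C)=L$. Put $\ell:=\min\{2k-1,L\}$, and give each $v\in V$ the height $\eta(v):=\min\{\ell,d_G(z,v)\}$. Let $H$ be $G$ together with all edges between points of $P$ whose heights differ by at most~$1$. By Lemma~\ref{lem:consistent}, $d_H$ is consistent.

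Along any edge of $H$ the height changes by at most~$1$. The point $z$ has height $0$ and every center in $C$ has height $\ell$, so $C$ costs at least $d_H(z,C)\ge\ell$. For each $j\in\{0,\dots,k-1\}$, the points of $P$ with height $2j$ or $2j+1$ form a clique in $H$. These $k$ cliques cover $P$ because $\ell\le2k-1$. One center from each non-empty clique shows that $\OPT\le1$. Hence the ratio is at least $\ell$, and the claim follows from~\eqref{eq:L}.
\end{proof}

\end{document}
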